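\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of ratio asymptotics for\\ matrix orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux and Dette described the limiting ratio of consecutive matrix orthogonal
polynomials in the Nevai class by means of a quadratic eigenvalue problem. We
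give a short proof of their theorem. The ratio is, up to a recurrence
coefficient, a corner block of a resolvent. The limit of that block splits the
quadratic problem into two linear factors, from which all eigenvalues and
eigenvectors can be read off. A rank count shows that the limit is
diagonalizable outside a finite set. The same argument covers slowly varying
and asymptotically periodic coefficients, and in each case we also recover the
limiting zero distribution.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Consider the $r\times r$ matrix polynomials determined by $P_{-1}=0$, $P_0=I$ and
\begin{equation}\label{rec}
xP_n(x)=A_{n+1}P_{n+1}(x)+B_nP_n(x)+A_n^*P_{n-1}(x),\qquad n\ge0,
\end{equation}
where the $A_n$ are nonsingular and the $B_n$ are Hermitian. These are
\emph{matrix orthogonal polynomials}; see \cite{DPS} for the general theory.
Up to a nonzero constant factor, $\det P_n$ is the characteristic polynomial of
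the \emph{block Jacobi matrix}
\begin{equation}\label{Jn}
J_n=\begin{pmatrix}
B_0&A_1\\
A_1^*&B_1&\ddots\\
&\ddots&\ddots&A_{n-1}\\
&&A_{n-1}^*&B_{n-1}
\end{pmatrix},
\end{equation}
see \cite{DPS,DL}. The \emph{zeros} of $P_n$ are thus the eigenvalues of $J_n$,
and they lie in $[-M,M]$ exactly when $\|J_n\|\le M$. The \emph{matrix Nevai
class} is defined by the condition
\begin{equation}\label{Nevai}
A_n\to A,\qquad B_n\to B,\qquad n\to\infty.
\end{equation}
In this class the norms $\|J_n\|$ are bounded.

For nonsingular $A$, Dur\'an \cite{Duran} proved that $P_nP_{n+1}^{-1}$
converges away from the zeros, and he expressed the limit through a Stieltjes
transform. Delvaux--Dette \cite[Theorem~2.3]{DD} showed that the limit is
diagonalizable outside a finite set, and they determined its eigenvalues and
eigenvectors. Their proof follows the normal family method of Kuijlaars--Van
Assche \cite{KVA}. It starts from an estimate of Dette--Reuther \cite{DR},
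extracts subsequences by Montel's theorem, and compares their limits with
algebraic functions at $x=\infty$, by induction on the order of the error. It
also needs a lemma on multiplicities, whose last step is taken from
\cite{Duran}.

The purpose of this paper is to prove the same theorem in three short steps.
\begin{enumerate}
\item The last diagonal block of $(x-J_n)^{-1}$ is $P_{n-1}P_n^{-1}A_n^{-1}$.
By the resolvent identity it converges to the corner block $G$ of the resolvent
of a block Toeplitz operator.
\item That operator is unchanged when its first block row and column are
deleted. This gives a factorization of the quadratic eigenvalue problem in
terms of $G$, which separates the $r$ small roots from the $r$ large ones.
\item A rank count shows that algebraic and geometric multiplicities agree for
all but finitely many $x$.
\end{enumerate}
The first two steps take place at the given point $x$. We need no subsequences,
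no expansions at infinity and no analytic branches of roots or eigenvectors,
and the orthogonality measure is never used. Moreover, the limit $G$, the
factorization and the rank count do not require $A$ to be invertible. Hence the
asymptotically periodic case, for which \cite{DD} has a second and longer
induction, follows by grouping blocks.

Each step has antecedents. The use of $m$-functions for ratio asymptotics of
scalar polynomials appears in Simon \cite{Simon}. Aptekarev--Denisov--Yattselev
\cite{ADY} derive ratio asymptotics for multiple orthogonal polynomials from
strong convergence and the resolvent identity, and Kozhan--\v{S}tampach
\cite{KS} treat varying coefficients on the unit circle by reversing the
truncated matrix. Our first step is the block version of these arguments.
For a recent elementary treatment of scalar recurrences, based on moments, see
Castillo--Yakubovich \cite{CY}. The equation for $G$ in the second step is
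coefficient stripping \cite[Section~2.3]{DPS}, and its connection with the
factorization of the symbol is familiar from the computation of surface Green's
functions; see Guo--Lin \cite{GL} and Guo--Kuo--Lin \cite{GKL}. In the third
step, the square-free part of the determinant and the Hermitian symmetry on the
unit circle come from \cite{DD}, which builds on \cite{Duran}. The link between
multiplicities and matrix factorizations of the square-free part is known from
Kerner--Vinnikov \cite{KV}. Our contribution is to combine these ideas into a
direct proof, and all that we use of them is proved below.

Section~\ref{s:nevai} states the results for the Nevai class, and
Section~\ref{s:general} those for slowly varying and asymptotically periodic
coefficients. The proofs are collected in Section~\ref{s:proofs}. The complete
proof of the main theorem occupies Sections~\ref{p:S}--\ref{p:ratio}.

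\section{Statement of results: the matrix Nevai class}\label{s:nevai}

\subsection{The quadratic eigenvalue problem}\label{s:qep}

In this subsection $A$ is an arbitrary $r\times r$ matrix, possibly singular,
and $B$ is Hermitian. A scalar in a matrix formula stands for that multiple of
the identity. For $z\ne0$ put
\begin{equation}\label{L}
L(z)=zA^*+B+z^{-1}A,\qquad f(z,x)=\det(L(z)-x).
\end{equation}
The \emph{geometric multiplicity} $d(z,x)$ is the dimension of $\ker(L(z)-x)$.
The \emph{algebraic multiplicity} $m(z,x)$ is the order of vanishing of
$f(\cdot,x)$ at $z$. The exceptional set of \cite{DD} is
\[
S=\{x\in\C\mid d(z,x)\ne m(z,x)\text{ for some }z\neq0\}.
\]

\begin{lemma}\label{l:S} (Multiplicities.) The set $S$ is finite.
\end{lemma}

Lemma~\ref{l:S} is proved in Section~\ref{p:S}.

Next, let $T$ be the bounded self-adjoint operator on
$\ell^2=\ell^2(\mathbb Z_{\ge0},\C^r)$, and $E:\C^r\to\ell^2$ the isometry,
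given by
\[
T=\begin{pmatrix}B&A^*\\A&B&A^*\\&A&B&\ddots\\&&\ddots&\ddots\end{pmatrix},
\qquad E=\begin{pmatrix}I\\0\\0\\\vdots\end{pmatrix}.
\]
For $x$ outside the spectrum $\sigma(T)$ we define
\begin{equation}\label{G}
G=G(x)=E^*(x-T)^{-1}E.
\end{equation}

\begin{proposition}\label{p:fact} (Factorization.)
Let $x\notin\sigma(T)$. Then $G$ is invertible, the eigenvalues of $GA$ and of
$A^*G$ lie in the open unit disk, and
\begin{equation}\label{fact}
x-L(z)=(I-zA^*G)\,G^{-1}\,(I-z^{-1}GA),\qquad z\ne0.
\end{equation}
\end{proposition}

Proposition~\ref{p:fact} is proved in Section~\ref{p:factproof}.

\subsection{Ratio asymptotics}

Now let $A$ be nonsingular. Then $z^rf(z,x)$ is a polynomial in $z$ of degree
$2r$, with constant term $\det A$ and leading coefficient $\det A^*$. We list
its roots with multiplicity so that
\begin{equation}\label{order}
0<|z_1(x)|\le|z_2(x)|\le\dots\le|z_{2r}(x)|.
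\end{equation}
For $x\notin S$ we choose unit vectors $\vv_k(x)\in\ker(L(z_k(x))-x)$ in such a
way that the vectors belonging to one root form a basis of its null space.

The main theorem is the following form of
\cite[Theorem~2.3 and Corollary~2.4]{DD}.

\begin{theorem}\label{t:ratio} (Ratio asymptotics.)
Assume \eqref{rec} and \eqref{Nevai} with $A$ nonsingular. Let $[-M,M]$ contain
the zeros of all $P_n$, and put $\Omega=\C\setminus[-M,M]$.
\begin{itemize}
\item[\rm(a)] We have $\sigma(T)\subset[-M,M]$ and, uniformly on compact subsets
of $\Omega$,
\[
\lim_{n\to\infty}P_n(x)P_{n+1}^{-1}(x)=R(x):=G(x)A.
\]
\item[\rm(b)] For each $x\in\Omega$ we have $|z_r(x)|<1<|z_{r+1}(x)|$. The
eigenvalues of $R(x)$, with algebraic multiplicity, are $z_1(x),\dots,z_r(x)$,
and
\[
\ker(R(x)-z_k(x))=\ker(L(z_k(x))-x),\qquad k=1,\dots,r.
\]
In particular, $\det P_n/\det P_{n+1}\to z_1\cdots z_r$ uniformly on compact
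subsets of $\Omega$.
\item[\rm(c)] For $x\in\Omega$ outside the finite set $S$, the matrix $R(x)$ is
diagonalizable. The vectors $\vv_1(x),\dots,\vv_r(x)$ form a basis of $\C^r$,
and $R(x)\vv_k(x)=z_k(x)\vv_k(x)$ for $k=1,\dots,r$.
\end{itemize}
\end{theorem}

Theorem~\ref{t:ratio} is proved in Section~\ref{p:ratio}. Since the $\vv_k$ are
unit vectors, (a) and (c) give $P_nP_{n+1}^{-1}\vv_k-z_k\vv_k\to0$, uniformly in
$k\le r$ and on compact subsets of $\Omega\setminus S$.

The set $S$ enters only in (c), and it cannot be omitted there. Take
$A=\diag(1,2)$ and $B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
The constant term of \eqref{fact} gives $R+R^{-1}=A^{-1}(x-B)$, and this matrix
is not diagonalizable at $x=\pm i\sqrt8$.

\subsection{Limiting zero distribution}

Let $\nu_n$ be the measure with mass $1/(rn)$ at each zero of $P_n$, counted
with multiplicity, and put
\begin{equation}\label{Gamma}
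\Gamma_0=\{x\in\C\mid |z_r(x)|=|z_{r+1}(x)|\}.
\end{equation}
We define a probability measure $\mu_0$ on the real line by
\begin{equation}\label{mu}
\int\varphi\ud\mu_0=\frac1{2\pi r}\int_0^{2\pi}
\Tr\varphi\bigl(L(e^{i\theta})\bigr)\ud\theta,\qquad\varphi\text{ continuous}.
\end{equation}

\begin{theorem}\label{t:zeros} (See \cite[Theorem~2.5]{DD}.)
In the setting of Theorem~\ref{t:ratio}, $\nu_n\to\mu_0$ weakly. The support of
$\mu_0$ is $\Gamma_0$, and
\begin{equation}\label{pot}
\int\log\frac1{|x-t|}\ud\mu_0(t)
=\frac1r\log\frac{|z_1(x)\cdots z_r(x)|}{|\det A|},\qquad x\in\C.
\end{equation}
\end{theorem}

The proof, in Section~\ref{p:zeros}, uses the classical trace method of
Kac--Murdock--Szeg\H{o} \cite{KMS} and Jensen's formula. For Hermitian $A$ the
limiting measure was first found by Dur\'an--L\'opez--Saff \cite{DLS}.

\section{Generalizations of the matrix Nevai class}\label{s:general}

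\subsection{Slowly varying recurrence coefficients}

Let $P_{n,N}$ and $J_{n,N}$ be built as in \eqref{rec} and \eqref{Jn} from
coefficients $A_{n,N}$ and $B_{n,N}$ that depend on a parameter $N$. We write
$n/N\to u$ for a limit in which $n,N\to\infty$ and their quotient tends to $u$.
Fix $s>0$ and suppose that
\begin{equation}\label{slow}
\lim_{n/N\to u}A_{n,N}=A(u),\qquad\lim_{n/N\to u}B_{n,N}=B(u),\qquad 0<u\le s,
\end{equation}
where $A(u)$ and $B(u)$ are continuous and $A(u)$ is nonsingular. Let $[-M,M]$
contain the zeros of $P_{n,N}$ whenever $N$ is large and $n/N$ is near $s$.
Denote by $z_k(x,u)$ and $\mu^{(u)}$ the roots \eqref{order} and the measure
\eqref{mu} for the pair $A(u),B(u)$.

\begin{theorem}\label{t:slow} (See \cite[Theorems~3.1 and~3.2]{DD}.)
The conclusions of Theorem~\ref{t:ratio} hold for $P_{n,N}P_{n+1,N}^{-1}$ as
$n/N\to s$, with $A=A(s)$ and $B=B(s)$. In the same limit the normalized zero
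counting measures converge weakly to
$\mu_{0,s}=\frac1s\int_0^s\mu^{(u)}\ud u$, and
\begin{equation}\label{potslow}
\int\log\frac1{|x-t|}\ud\mu_{0,s}(t)
=\frac1{rs}\int_0^s\log\frac{|z_1(x,u)\cdots z_r(x,u)|}{|\det A(u)|}\ud u,
\qquad x\in\C.
\end{equation}
\end{theorem}

See Section~\ref{p:slow} for the proof. When $\log|\det A(u)|$ is integrable,
the denominator in \eqref{potslow} can be split off as an additive constant,
which is how the formula is written in \cite{DD}.

\subsection{Asymptotically periodic recurrence coefficients}

Suppose now that
\begin{equation}\label{per}
A_{pn+j}\to A^{(j)},\qquad B_{pn+j}\to B^{(j)},\qquad j=0,\dots,p-1,
\end{equation}
with $\alpha:=\det(A^{(0)}\cdots A^{(p-1)})\ne0$. Let $M$ and $\Omega$ be as in
Theorem~\ref{t:ratio}. We introduce two matrices of size $pr$. The first, $\cB$,
is $J_p$ with $A_j,B_j$ replaced by $A^{(j)},B^{(j)}$. The second, $\cA$, has
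$A^{(0)}$ as its lower left block and zeros elsewhere. Let $\cL$, $f$, $S$ and
$\cG$ be the objects of Section~\ref{s:qep} for the pair $\cA,\cB$. The matrix
$\cL(z)-x$ is called $F(z,x)$ in \cite{DD}.

If we multiply the last block row of $\cL(z)-x$ by $z$ and then put $z=0$, we
see that $z^rf(z,x)$ is a polynomial in $z$ with constant term $\pm\alpha$.
Since $\overline{f(z,x)}=f(1/\bar z,\bar x)$, it has degree $2r$ and leading
coefficient $\pm\bar\alpha$. So $z_k(x)$ and $\Gamma_0$ can again be defined by
\eqref{order} and \eqref{Gamma}. For a null vector $\vv_k$ of $\cL(z_k(x))-x$ we
denote its blocks of length $r$ by $\vv_{k,0},\dots,\vv_{k,p-1}$.

\begin{theorem}\label{t:per} (See \cite[Theorems~3.4 and~3.5]{DD}.)
For $j=0,\dots,p-1$ the limit
\[
R^{(j)}(x)=\lim_{n\to\infty}P_{pn+j}(x)P_{pn+j+p}^{-1}(x)
\]
exists uniformly on compact subsets of $\Omega$. It has the eigenvalues
$z_1(x),\dots,z_r(x)$, it satisfies $R^{(j)}\vv_{k,j}=z_k\vv_{k,j}$ for
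$k\le r$, and it is diagonalizable outside the finite set $S$. In particular,
$\det P_n/\det P_{n+p}\to z_1\cdots z_r$ uniformly on compact subsets of
$\Omega$. The measures $\nu_n$ converge weakly to a measure with support
$\Gamma_0$ and logarithmic potential $\frac1{pr}\log|z_1(x)\cdots z_r(x)/\alpha|$.
\end{theorem}

Theorem~\ref{t:per} is proved in Section~\ref{p:per}.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:S}}\label{p:S}

Let $g(z,x)$ be the product of the distinct irreducible factors of the nonzero
polynomial $z^rf(z,x)$. For $|z|=1$ the matrix $L(z)$ is Hermitian and its
eigenvalues are zeros of $g(z,\cdot)$, so $g(z,L(z))=0$. The entries of
$g(z,L(z))$ are Laurent polynomials, so they vanish for all $z\ne0$. Write
$g(z,x)-g(z,y)=(y-x)h(z,x,y)$ with a polynomial $h$, and substitute $y=L(z)$.
With $K(z,x)=h(z,x,L(z))$ this gives
\begin{equation}\label{mf}
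(L(z)-x)\,K(z,x)=g(z,x)\,I.
\end{equation}

Since $g$ is square-free, Gauss's lemma shows that $g$ and $\partial_zg$ are
coprime in $\C(x)[z]$. Hence $ag+b\,\partial_zg=c(x)$ for some
$a,b\in\C[z,x]$ and a nonzero polynomial $c$. Fix $x$ with $c(x)\ne0$, and let
$z_0\ne0$ be a zero of $f(\cdot,x)$. Then $z_0$ is a simple zero of
$g(\cdot,x)$, and taking determinants in \eqref{mf} gives the equality in
\[
r=m(z_0,x)+\ord_{z_0}\det K(\cdot,x)\ \ge\ d(z_0,x)+\dim\ker K(z_0,x)\ \ge\ r.
\]
The first inequality holds term by term: if an analytic matrix function has a
kernel of dimension $q$ at $z_0$, then after a constant change of basis $q$ of
its columns are divisible by $z-z_0$. The second holds because, by \eqref{mf},
the range of $K(z_0,x)$ lies in $\ker(L(z_0)-x)$. So equality holds throughout,
and $m(z_0,x)=d(z_0,x)$. Thus $S$ is contained in the zero set of $c$. \qed

\subsection{Proof of Proposition~\ref{p:fact}}\label{p:factproof}

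Write $U=(x-T)^{-1}E$ as a block column $\col(U_0,U_1,\dots)$, so that $U_0=G$.
The block rows of $(x-T)U=E$ after the first one say that
\[
(x-T)\col(U_1,U_2,\dots)=EAG.
\]
Hence $\col(U_1,U_2,\dots)=UAG$, that is, $U_k=G(AG)^k$. The first block row
now reads $(x-B)G-A^*GAG=I$. So $G$ is invertible and
\[
x-B=G^{-1}+A^*GA.
\]
Multiplying out the right hand side of \eqref{fact}, we obtain that identity.

The columns of $U$ belong to $\ell^2$, so $(GA)^{k+1}=U_kA\to0$. Therefore the
eigenvalues of $GA$ lie in the open unit disk. Applying this at $\bar x$, we get
the same for $A^*G(x)=(G(\bar x)A)^*$. \qed

\subsection{Proof of Theorem~\ref{t:ratio}}\label{p:ratio}

The only passage to a limit is in the following lemma, where $A$ may again be
singular.

\begin{lemma}\label{l:corner}
Let $(J^{(i)})$ be a sequence of Hermitian block tridiagonal matrices with
$r\times r$ blocks, with sizes tending to infinity and with $\|J^{(i)}\|\le M$.
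Suppose that for each fixed $k$ the $k$th diagonal block and the $k$th
superdiagonal block, counted from the bottom, tend to $B$ and $A$ respectively.
Then $\|T\|\le M$, and the last diagonal block of $(x-J^{(i)})^{-1}$ tends to
$G(x)$ uniformly on compact subsets of $\Omega=\C\setminus[-M,M]$.
\end{lemma}

\begin{proof}
Reverse the order of the block rows and columns of $J^{(i)}$, and extend the
result by zeros to a self-adjoint operator $H_i$ on $\ell^2$. The block in
question is $E^*(x-H_i)^{-1}E$. We have $\|H_i\|\le M$, and $H_iu\to Tu$ for
each finitely supported $u$. It follows that $\|T\|\le M$, and that $H_iu\to Tu$
uniformly for $u$ in any compact subset of $\ell^2$. By the resolvent identity,
\[
\|E^*(x-H_i)^{-1}E-G(x)\|\le
\frac{\|(H_i-T)(x-T)^{-1}E\|}{\dist(x,[-M,M])}.
\]
When $x$ ranges over a compact subset of $\Omega$, the $r$ columns of
$(x-T)^{-1}E$ range over a compact subset of $\ell^2$. So the right hand side
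tends to zero uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ratio}]
(a) The recurrence \eqref{rec} says that
\[
(x-J_n)\col(P_0,\dots,P_{n-1})=\col(0,\dots,0,A_nP_n).
\]
Numbering the blocks from $0$, we get for $x\in\Omega$
\begin{equation}\label{column}
P_jP_n^{-1}=\bigl((x-J_n)^{-1}\bigr)_{j,n-1}\,A_n,\qquad 0\le j<n.
\end{equation}
Take $j=n-1$ and apply Lemma~\ref{l:corner} to the sequence $(J_n)$.

(b) By Proposition~\ref{p:fact}, the factor $(I-zA^*G)G^{-1}$ in \eqref{fact} is
invertible for $|z|\le1$. So at each $z$ with $0<|z|\le1$ the matrices $L(z)-x$
and $R-z$ have the same kernel, and their determinants vanish to the same order.
All $r$ eigenvalues of the invertible matrix $R=GA$ satisfy $0<|z|<1$. They are
therefore exactly the roots of $f(\cdot,x)$ with $|z|\le1$, counted with
multiplicity. This proves (b).

(c) By (b), the eigenvalue $z_k$ of $R$ has algebraic multiplicity $m(z_k,x)$
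and geometric multiplicity $d(z_k,x)$. These agree for $x\notin S$, and $S$ is
finite by Lemma~\ref{l:S}. The vectors $\vv_1,\dots,\vv_r$ then consist of a
basis for each eigenspace.
\end{proof}

\subsection{Proof of Theorem~\ref{t:zeros}}\label{p:zeros}

Fix an integer $l\ge0$. For $l\le j<n-l$, the diagonal block $(J_n^l)_{j,j}$ is
a fixed noncommutative polynomial in the $A_i,A_i^*,B_i$ with $|i-j|\le l$. If
these are replaced by $A,A^*,B$, it becomes the constant term of the Laurent
polynomial $L(z)^l$. Every diagonal block has norm at most $M^l$, so bounded
convergence gives
\begin{equation}\label{moments}
\int t^l\ud\nu_n(t)
=\frac1r\int_0^1\Tr(J_n^l)_{\lfloor n\tau\rfloor,\lfloor n\tau\rfloor}\ud\tau
\ \longrightarrow\ \int t^l\ud\mu_0(t).
\end{equation}
All these measures are supported in one compact interval, so $\nu_n\to\mu_0$
weakly.

By Theorem~\ref{t:ratio}(b) and the continuity of the roots,
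\begin{equation}\label{split}
|z_r(x)|\le1\le|z_{r+1}(x)|,\qquad x\in\C.
\end{equation}
Jensen's formula for the polynomial $z^rf(z,x)$ now yields
\[
r\int\log|x-t|\ud\mu_0(t)=\frac1{2\pi}\int_0^{2\pi}\log|f(e^{i\theta},x)|\ud\theta
=\log|\det A|-\sum_{k=1}^r\log|z_k(x)|,
\]
which is \eqref{pot}.

By \eqref{mu} and the continuity of eigenvalues, $x$ belongs to the support of
$\mu_0$ if and only if $f(\cdot,x)$ has a root on the unit circle. By
\eqref{split}, this is the case for $x\in\Gamma_0$. For the converse we argue as
in \cite{DD}. A point $x$ of the support is real, so the roots are symmetric
under $z\mapsto1/\bar z$. Equally many then lie inside and outside the circle.
This number is less than $r$, because some root lies on the circle. Hence
$|z_r(x)|=|z_{r+1}(x)|=1$. \qed

\subsection{Proof of Theorem~\ref{t:slow}}\label{p:slow}

Let $n_i/N_i\to s$. Then $(n_i-k)/N_i\to s$ for each fixed integer $k$, so
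Lemma~\ref{l:corner} applies to $J^{(i)}=J_{n_i+1,N_i}$ with the limits
$A(s),B(s)$. Together with \eqref{column} this gives part (a) of
Theorem~\ref{t:ratio}. Parts (b) and (c) follow as before, since their proofs
involve only the limiting coefficients.

In \eqref{moments} we now have $\lfloor n\tau\rfloor/N\to s\tau$. So for
$0<\tau<1$ the integrand tends to $r\int t^l\ud\mu^{(s\tau)}(t)$, and the
moments converge to those of $\mu_{0,s}$. Since $\|A(u)\|,\|B(u)\|\le M$, all
supports lie in $[-3M,3M]$, and weak convergence follows. On this interval
$\log|x-t|^{-1}$ is bounded below, so \eqref{potslow} follows from \eqref{pot}
by Tonelli's theorem. \qed

\subsection{Proof of Theorem~\ref{t:per}}\label{p:per}

Regard $J_{pn+p}$ as a block tridiagonal matrix with blocks of size $pr$. Then
Lemma~\ref{l:corner} applies with the limits $\cA,\cB$, and \eqref{column} gives
\[
P_{pn+j}P_{pn+p}^{-1}\to Q_j:=\cG_{j,p-1}A^{(0)},\qquad j=0,\dots,p-1.
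\]
Here and below, limits and bounds are uniform on compact subsets of $\Omega$.
The ratios $P_{i-1}P_i^{-1}$ are bounded by \eqref{column}, and hence so are the
ratios
\[
P_{i+1}P_i^{-1}=A_{i+1}^{-1}\bigl(x-B_i-A_i^*P_{i-1}P_i^{-1}\bigr).
\]
So each $Q_j$ is invertible, and
\begin{equation}\label{conj}
P_{pn+j}P_{pn+j+p}^{-1}
=(P_{pn+j}P_{pn+p}^{-1})(P_{pn+p}P_{pn+2p}^{-1})(P_{pn+p+j}P_{pn+2p}^{-1})^{-1}
\to Q_jQ_0Q_j^{-1}.
\end{equation}

The first block column of $\cG\cA$ is $\col(Q_0,\dots,Q_{p-1})$, and its other
blocks vanish. Thus $\det(I-z^{-1}\cG\cA)=\det(I-z^{-1}Q_0)$. As in the proof of
Theorem~\ref{t:ratio}(b), Proposition~\ref{p:fact} shows that $Q_0$ has the
eigenvalues $z_1,\dots,z_r$ and that $|z_r|<1<|z_{r+1}|$. It also shows that, for
$k\le r$, a vector $\vv_k$ lies in $\ker(\cL(z_k)-x)$ if and only if
$\cG\cA\vv_k=z_k\vv_k$, that is,
\[
Q_j\vv_{k,0}=z_k\vv_{k,j},\qquad j=0,\dots,p-1.
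\]
Hence $\vv_k\mapsto\vv_{k,0}$ is an isomorphism from this kernel onto
$\ker(Q_0-z_k)$. So $Q_0$ is diagonalizable for $x\notin S$, and $S$ is finite
by Lemma~\ref{l:S}. Since $R^{(j)}=Q_jQ_0Q_j^{-1}$ by \eqref{conj} and
$\vv_{k,j}=z_k^{-1}Q_j\vv_{k,0}$, all the claims on $R^{(j)}$ follow.

For the zeros we repeat Section~\ref{p:zeros} with blocks of size $pr$. An
incomplete last block contributes only $O(1)$ to $\Tr J_n^l$. The limiting
measure is \eqref{mu} with $\cL$ and $pr$ in place of $L$ and $r$, and in
Jensen's formula the constant term of $z^rf(z,x)$ is now $\pm\alpha$. \qed

\end{document}
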